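\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathscr G}
\newcommand{\E}{\mathscr E}
\newcommand{\Ch}{\mathrm{Chow}_{\mathrm{GS}}}
\renewcommand{\u}{\mathbf u}
\renewcommand{\v}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\ba}{\mathbf a}

\title{Short proofs for the combinatorial Chow ring of products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs, over the integers, of the four main theorems of Amini on the combinatorial Chow ring of a product of graphs: the localization theorem, the structure theorem, the formula for the degree map, and the vanishing theorem conjectured by Kolb. Three of them follow from a triangular basis of the face ring. The degree formula comes down to Pascal's rule and one telescoping sum.
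\end{abstract}

\maketitle

\section{Introduction}

Fix a complete discrete valuation ring with algebraically closed residue field. On a regular, proper, strictly semi-stable curve over this ring, the intersection numbers of the components of the special fiber can be read off from the dual graph. A product of $d$ such curves is usually singular, but Gross and Schoen~\cite{GS} construct a resolution whose dual complex triangulates the product of the $d$ dual graphs. Kolb~\cite{Kolb1} found three families of relations among the components of its special fiber, and Amini~\cite{Am} described the ring which these relations define. The purpose of this paper is to give a simpler proof of that description.

\subsection{The ring $\Ch(\G)$}

Let $G_i=(V_i,E_i)$, for $i\in[d]=\{1,\dots,d\}$, be finite simple graphs with totally ordered vertex sets. Write $\G=G_1\times\dots\times G_d$, and order $\G_0=V_1\times\dots\times V_d$ coordinatewise. A \emph{cube} of $\G$ is a subset $Q_1\times\dots\times Q_d$ of $\G_0$ in which each $Q_i$ is a vertex or an edge of $G_i$. The $d$-dimensional cubes $\square_\e$ are indexed by $\e\in\E=E_1\times\dots\times E_d$, and each is a copy of $\square^d=\{0,1\}^d$.

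By a \emph{simplex} we always mean a non-degenerate one, that is, a non-empty chain $\sigma=\{\u_0<\dots<\u_k\}$ contained in a cube. Those with $k+1$ vertices form the set $\G_k^{nd}$. Let $I(\u,\v)$ be the set of coordinates in which $\u$ and $\v$ differ. The sets $I(\u_{t-1},\u_t)$, $1\le t\le k$, partition $I(\sigma):=I(\u_0,\u_k)$, and we call them the \emph{blocks} of $\sigma$.

The \emph{combinatorial Chow ring} $\Ch(\G)$ is the quotient of the graded ring $\Z[C_\v\mid \v\in\G_0]$ by the ideal generated by
\begin{itemize}
\item[$(\mathscr R1)$] $C_{\v_1}\cdots C_{\v_k}$, whenever $k\geq1$ and $\{\v_1,\dots,\v_k\}$ is not a simplex;
\item[$(\mathscr R2)$] $C_\u\sum_{\v\in\G_0}C_\v$, for every $\u\in\G_0$;
\item[$(\mathscr R3)$] $C_\u C_\w\sum_{\v:\,v_i=u_i}C_\v$, whenever $u_i\ne w_i$.
\end{itemize}
For a set of vertices $\sigma$ we put $C_\sigma=\prod_{\v\in\sigma}C_\v$.

\subsection{Statement of the results}

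The four theorems below are the main results of~\cite{Am}.

\subsubsection{Localization}
A cube $Q$ is itself a product of graphs. Setting $C_\v=0$ for $\v\notin Q$ turns each of the above generators into zero or a generator of the same kind, and so defines a restriction map $\Ch(\G)\to\Ch(Q)$.

\begin{thm}\label{thm:loc}
Suppose that each $G_i$ is connected and has an edge. Then the restriction map $\Ch(\G)\to\prod_{\e\in\E}\Ch(\square_\e)$ is injective. Its image consists of the families $(\alpha_\e)$ such that, whenever $\square_\e$ and $\square_{\e'}$ share a facet, $\alpha_\e$ and $\alpha_{\e'}$ have the same restriction to that facet.
\end{thm}

\subsubsection{The additive structure}
Let $\Z\langle\G_k^{nd}\rangle$ be the free abelian group on the monomials $C_\tau$, $\tau\in\G_k^{nd}$. For a simplex $\sigma$ and two indices $i,j$ in the same block $I(\u_{t-1},\u_t)$ of $\sigma$, put
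\[
R_{\sigma,i,j}=\sum_{\w:\ w_i=u_{t-1,i}}C_{\sigma\cup\{\w\}}\ -\sum_{\w:\ w_j=u_{t-1,j}}C_{\sigma\cup\{\w\}},
\]
where $\w$ runs over the vertices of the cube $\prod_{l}\{u_{t-1,l},u_{t,l}\}$ other than $\u_{t-1}$ and $\u_t$. Let $\mathscr I_k^{nd}\subseteq\Z\langle\G_k^{nd}\rangle$ be spanned by the $R_{\sigma,i,j}$ with $\sigma\in\G_{k-1}^{nd}$.

\begin{thm}\label{thm:str}
For every $k\ge0$, the natural map $\Z\langle\G_k^{nd}\rangle\to\Ch^{k+1}(\G)$ is surjective with kernel $\mathscr I_k^{nd}$.
\end{thm}

\subsubsection{The degree map}
Let $|\v|$ be the number of ones in $\v\in\square^d$. Consider a monomial $m=C_{\v_1}^{n_1}\cdots C_{\v_k}^{n_k}$ with $\v_1<\dots<\v_k$ in $\square^d$ and all $n_j\ge1$. Put $N_j=n_1+\dots+n_j$, with $N_0=0$, and attach to $\v_j$ the pair of integers
\begin{equation}\label{eq:pair}
(y_{j-1},\,x_j)=\bigl(\,|\v_j|-N_{j-1},\ N_j-|\v_j|-1\,\bigr).
\end{equation}
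Thus $y_0=|\v_1|$, $\ n_j=y_{j-1}+x_j+1$, and $|\v_{j+1}|-|\v_j|=x_j+y_j+1$. Set $b(x,y)=\binom{x+y}{x}$ if $x,y\ge0$, and $b(x,y)=0$ otherwise.

\begin{thm}\label{thm:deg}
There is an isomorphism $\deg\colon\Ch^{d+1}(\square^d)\to\Z$ which sends $C_\tau$ to $1$ for every maximal chain $\tau$. For $m$ as above with $N_k=d+1$,
\begin{equation}\label{eq:deg}
\deg(m)=(-1)^{d+1-k}\,b(y_0,x_1)\,b(x_1,y_1)\,b(y_1,x_2)\cdots b(x_{k-1},y_{k-1})\,b(y_{k-1},x_k).
\end{equation}
\end{thm}

In particular $m=0$ in the Chow ring as soon as $y_j<0$ or $x_j<0$ for some $1\le j<k$. These inequalities say that $n_1+\dots+n_j>|\v_{j+1}|$ or $n_{j+1}+\dots+n_k>d-|\v_j|$, which is the case stated separately in~\cite{Am}.\footnote{We have corrected two shifted indices in the statements of~\cite{Am}: the dimension of $\sigma$ in the definition of $\mathscr I_k^{nd}$, and the subscript in $|\v_{j+1}|-|\v_j|=x_j+y_j+1$.}

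\subsubsection{Vanishing in the Fourier basis}
For $\w\in\square^d$ let $F_\w=\sum_{\v\in\square^d}(-1)^{v_1w_1+\dots+v_dw_d}\,C_\v$. For a partition $\mathcal P$ of $[d]$ into non-empty parts, let $\alpha(\w,\mathcal P)$ be the number of parts which contain an index $i$ with $w_i=1$.

\begin{thm}\label{thm:van}
If $\w_0,\dots,\w_d\in\square^d$ satisfy $\sum_{l=0}^d\alpha(\w_l,\mathcal P)<d+|\mathcal P|$ for some partition $\mathcal P$, then $F_{\w_0}\cdots F_{\w_d}=0$ in $\Ch(\square^d)$.
\end{thm}

This is Kolb's conjecture. It is the hypothesis under which he extended Zhang's analytic formula~\cite{Zhang} for local intersection numbers from two factors to $d$ factors~\cite{Kolb2}.

\subsection{Comparison with earlier proofs}

The only proofs of these four theorems that we know of are those of~\cite{Am}. We use no result of that paper, but we borrow some of its ideas, as indicated below.

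In~\cite[Sections 2 and 3]{Am}, Theorem~\ref{thm:str} rests on a refinement of Kolb's moving lemma, proved by three nested inductions, and on comparisons of coefficients along a filtration of the ideal of relations. One step there chooses an index in each block and passes to partial sums of the variables. Our starting point is that this change of variables yields a \emph{basis} of the face ring (Lemma~\ref{lem:basis}), in the spirit of the classical decompositions of such rings~\cite{BG}. With the basis, one short induction gives both the generators and the relations. Theorem~\ref{thm:loc}, obtained in~\cite{Am} by adjusting representatives cube by cube, then follows by sorting the simplices according to the cube they span. The analogue of Theorem~\ref{thm:str} for fans is known; see~\cite{FS,AP}.

The proof of Theorem~\ref{thm:deg} in~\cite[Section 4]{Am} takes four successive inductions, and uses intersection maps between the Chow rings of different cubes. Eur~\cite{Eur} later found a similar formula for permutohedral varieties and matroids. Dastidar and Ross~\cite{DR} reproved Eur's formula by introducing psi classes, factoring degrees over minors, and computing the degrees of monomials in psi classes. We take Amini's formula as a candidate and check that it respects the relations. The check involves no induction and no auxiliary classes or rings.

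For Theorem~\ref{thm:van} we keep the reduction to Proposition~\ref{prop:pull} by means of a bipartite graph, which is due to Amini. His proof of that proposition~\cite[Section 5]{Am} needs a second presentation of the Chow ring over $\Z[\frac12]$, the rank of the top Chow group, Kolb's evaluation of a particular product of the $F_\w$, and an induction. Here it follows from Lemma~\ref{lem:basis} and a comparison of degrees. The second presentation is neither used nor reproved.

\subsection{Organization of the paper}
Section~\ref{sec:basic} constructs the basis. Theorems~\ref{thm:str} and~\ref{thm:loc} are proved in Section~\ref{sec:str}, and Theorem~\ref{thm:deg} in Section~\ref{sec:deg}. Section~\ref{sec:van} proves Theorem~\ref{thm:van} and depends only on Section~\ref{sec:basic}.

\section{Basic properties of the face ring}\label{sec:basic}

Let $A=A(\G)$ be the \emph{face ring}, the quotient of $\Z[C_\v\mid\v\in\G_0]$ by $(\mathscr R1)$ alone. Its part of positive degree has as a basis the monomials whose support is a simplex:
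\[
A_+=\bigoplus_\sigma A_\sigma,\qquad A_\sigma=C_\sigma\,\Z[C_\u\mid\u\in\sigma].
\]
We have $\Ch(\G)=A/J$, where $J\subseteq A_+$ is generated by $(\mathscr R2)$ and $(\mathscr R3)$.

\subsection{The relations}
For a simplex $\sigma=\{\u_0<\dots<\u_k\}$ and $i\in I(\sigma)$, define
\[
T=\sum_{\v\in\G_0}C_\v,\qquad X_{\sigma,i}=\sum_{\v:\ v_i=u_{k,i}}C_\v,\qquad \Lambda_\sigma=\{T\}\cup\{X_{\sigma,i}\mid i\in I(\sigma)\}.
\]
On a simplex $\tau\supseteq\sigma$ the $i$-th coordinate takes only the two values $u_{0,i}<u_{k,i}$. Hence $X_{\tau,i}=X_{\sigma,i}$, and $\Lambda_\sigma\subseteq\Lambda_\tau$. In the hypercube, $X_{\sigma,i}$ is always the form $X_i=\sum_{v_i=1}C_\v$.

\begin{lemma}\label{lem:rel}
As an abelian group, $J$ is generated by the products $m\theta$, where $m$ is a monomial whose support is a simplex $\sigma$, and $\theta\in\Lambda_\sigma$.
\end{lemma}

\begin{proof}
The monomial multiples of $(\mathscr R2)$ are, apart from zero, the products $mT$. Those of $(\mathscr R3)$ are the products $m\sum_{v_i=c}C_\v$ with $i\in I(\sigma)$ and $c\in\{u_{k,i},u_{0,i}\}$. In $A$ these are equal to $mX_{\sigma,i}$ and $mT-mX_{\sigma,i}$, respectively.
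\end{proof}

\subsection{A triangular basis}
Let $i_t$ be the least element of the block $I(\u_{t-1},\u_t)$ of $\sigma$. For $\ba=(a_0,\dots,a_k)\in\Z_{\ge0}^{k+1}$ put
\[
\Theta_\sigma^\ba=T^{a_0}X_{\sigma,i_1}^{a_1}\cdots X_{\sigma,i_k}^{a_k}.
\]

\begin{lemma}\label{lem:basis}
The elements $C_\sigma\Theta_\sigma^\ba$, for all $\sigma$ and $\ba$, form a $\Z$-basis of $A_+$. The expansion of a monomial with support $\sigma$ involves only elements $C_\tau\Theta_\tau^\ba$ with $\tau\supseteq\sigma$.
\end{lemma}

\begin{proof}
The element $C_\sigma\Theta_\sigma^\ba$ lies in $\bigoplus_{\tau\supseteq\sigma}A_\tau$. Its component in $A_\sigma$ is found by setting the variables outside $\sigma$ to zero, and equals
\[
C_\sigma\prod_{t=0}^k\bigl(C_{\u_t}+C_{\u_{t+1}}+\dots+C_{\u_k}\bigr)^{a_t}.
\]
Passing from $C_{\u_0},\dots,C_{\u_k}$ to these $k+1$ sums is an invertible change of variables over $\Z$. So, as $\ba$ varies, the displayed elements form a basis of $A_\sigma$. Our family is therefore block triangular with respect to the finite poset of simplices, with invertible diagonal blocks, and both assertions follow.
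\end{proof}

\section{Proofs of Theorems~\ref{thm:str} and~\ref{thm:loc}}\label{sec:str}

\subsection{The structure theorem}
Let $L=\bigoplus_k\Z\langle\G_k^{nd}\rangle$ be the span of the basis elements $C_\sigma\Theta^\ba_\sigma$ with $\ba=0$, and let $M$ be the span of those with $\ba\ne0$. Put $K=\bigoplus_k\mathscr I_k^{nd}\subseteq L$. Since $A_+=L\oplus M$, Theorem~\ref{thm:str} follows from the next statement.

\begin{prop}
We have $J=K\oplus M$.
\end{prop}

\begin{proof}
If $i,j$ belong to the same block $I(\u_{t-1},\u_t)$ of $\sigma$, then in $A$
\begin{equation}\label{eq:swap}
C_\sigma(X_{\sigma,j}-X_{\sigma,i})=R_{\sigma,i,j}.
\end{equation}
Indeed, let $\sigma\cup\{\w\}$ be a simplex. If $\w\le\u_{t-1}$, then $C_\w$ occurs in neither of the two forms, and if $\w\ge\u_t$, it occurs in both. The remaining vertices $\w$ give the right-hand side. By Lemma~\ref{lem:rel} and~\eqref{eq:swap}, $J$ contains $M$ and $K$.

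Conversely, by Lemmas~\ref{lem:rel} and~\ref{lem:basis} and the inclusions $\Lambda_\sigma\subseteq\Lambda_\tau$, the group $J$ is spanned by the products
\[
C_\sigma\,\theta_1\cdots\theta_n\qquad\text{with } n\ge1\text{ and }\theta_1,\dots,\theta_n\in\Lambda_\sigma.
\]
We show by induction on $n$, for all $\sigma$ at once, that they lie in $K+M$. Replace one factor $X_{\sigma,i}$ by $X_{\sigma,i_t}$, where $i_t$ is the least element of the block of $i$. By~\eqref{eq:swap}, the product changes by $R_{\sigma,i,i_t}P$, where $P$ is the product of the other $n-1$ factors. If $n=1$, this lies in $K$. If $n>1$, it is a combination of products $C_\tau P$ with $\tau\supset\sigma$, and these lie in $K+M$ by induction. After each factor other than $T$ has been replaced in this way, the product has become some $C_\sigma\Theta_\sigma^\ba$ with $\ba\neq0$, which lies in $M$.
\end{proof}

\subsection{The localization theorem}
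The smallest cube containing $\sigma=\{\u_0<\dots<\u_k\}$ is $Q(\sigma)=\prod_i\{u_{0,i},u_{k,i}\}$. Every simplex $\tau$ occurring in $R_{\sigma,i,j}$ has $Q(\tau)=Q(\sigma)$. For a cube $Q$, let $H_Q$ be the group with generators $C_\tau$ and relations $R_{\sigma,i,j}$, where $Q(\tau)=Q(\sigma)=Q$. Theorem~\ref{thm:str}, applied to $\G$ and to any cube $\square$ of $\G$, gives
\begin{equation}\label{eq:dec}
\Ch^{>0}(\G)=\bigoplus_QH_Q,\qquad \Ch^{>0}(\square)=\bigoplus_{Q\subseteq\square}H_Q,
\end{equation}
and restriction is the projection of the first sum onto the second.

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
In positive degree, \eqref{eq:dec} lets us treat each $Q$ separately. The $Q$-component of a compatible family assigns an element of $H_Q$ to each $d$-cube containing $Q$, in such a way that two of these cubes receive the same element if they share a facet. We must show that such assignments correspond bijectively to elements of $H_Q$.

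At least one $d$-cube contains $Q$, because every vertex of $G_i$ lies on an edge. If $\square_\e$ and $\square_{\e'}$ both contain $Q$ and $e_i\ne e_i'$, then $Q_i$ is a common vertex of $e_i$ and $e_i'$. Changing one edge at a time, we can thus go from $\square_\e$ to $\square_{\e'}$ through cubes containing $Q$, each sharing a facet with the next. So the assignment is constant, as required.

In degree zero, a compatible family is a function $\E\to\Z$ which does not change when one edge is replaced by an adjacent edge. It is constant because the $G_i$ are connected.
\end{proof}

\section{The degree map: Proof of Theorem~\ref{thm:deg}}\label{sec:deg}

By Theorem~\ref{thm:str}, the group $\Ch^{d+1}(\square^d)$ is generated by the $C_\tau$ with $\tau$ a maximal chain. Such a chain amounts to an ordering of $[d]$, and if $\tau,\tau'$ differ by the exchange of two consecutive entries $i,j$, then $C_\tau-C_{\tau'}=\pm R_{\tau\cap\tau',i,j}$. Hence all the $C_\tau$ have the same class, and this class generates the group.

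Let $\delta$ be the linear form on the degree $d+1$ part of $A(\square^d)$ which is given on monomials by the right-hand side of~\eqref{eq:deg}. For a maximal chain $\tau$ all the pairs~\eqref{eq:pair} are $(0,0)$, so $\delta(C_\tau)=1$. It only remains to show that $\delta$ vanishes on the degree $d+1$ part of $J$. By Lemma~\ref{lem:rel}, this is the following statement.

\begin{prop}
Let $m=C_{\v_1}^{n_1}\cdots C_{\v_k}^{n_k}$ have degree $d$, where $\v_1<\dots<\v_k$ and all $n_j\geq1$. Then $\delta(mT)=0$, and $\delta(mX_i)=0$ for every $i\in I(\v_1,\v_k)$.
\end{prop}

\begin{proof}
Define $N_j,x_j,y_j$ from $m$ as in~\eqref{eq:pair}, and consider the two lists
\[
(y_0,\,x_1,\,\dots,\,y_{k-1},\,x_k)\qquad\text{and}\qquad(y_0-1,\,x_1+1,\,\dots,\,y_{k-1}-1,\,x_k+1).
\]
Let $p_1,\dots,p_{2k-1}$ be the values of $b$ on consecutive entries of the first list, and $q_1,\dots,q_{2k-1}$ its values on consecutive entries of the second:
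\begin{align*}
p_{2j-1}&=b(y_{j-1},x_j), & q_{2j-1}&=b(y_{j-1}-1,x_j+1),\\
p_{2j}&=b(x_j,y_j), & q_{2j}&=b(x_j+1,y_j-1).
\end{align*}
For $0\le s\le 2k-1$ put
\[
W_s=p_1\cdots p_s\;q_{s+1}\cdots q_{2k-1}.
\]

Call $(-1)^{d+1-k}\,\delta(mC_\w)$ the \emph{contribution} of a vertex $\w$. It is zero unless $\w$ is comparable with all the $\v_j$. In that case, multiplying $m$ by $C_\w$ leaves the pairs~\eqref{eq:pair} of the vertices below $\w$ as they are in the first list, and changes the pairs of the vertices above $\w$ into those of the second list.

\smallskip
\noindent$\bullet$ \emph{The vertex $\w=\v_j$.} Its pair becomes $(y_{j-1},x_j+1)$, whose sum is $n_j>0$. Pascal's rule $b(y,x)=b(y,x-1)+b(y-1,x)$ holds for all integers $(y,x)\ne(0,0)$, and gives $b(y_{j-1},x_j+1)=p_{2j-1}+q_{2j-1}$. So $\v_j$ contributes $W_{2j-2}+W_{2j-1}$.

\smallskip
Now let $\w$ be a new vertex, with exactly $\v_1,\dots,\v_j$ below it. Its pair is $(c,-c)$ with $c=|\w|-N_j$, so it contributes only if $|\w|=N_j$. The entries next to the new pair $(0,0)$, when they exist, are then $x_j=|\w|-|\v_j|-1\ge0$ and $y_j-1=|\v_{j+1}|-|\w|-1\ge0$. Thus every factor of~\eqref{eq:deg} which involves the new pair is $1$. The sign changes, because the support has grown by one vertex.

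\smallskip
\noindent$\bullet$ \emph{The vertices below $\v_1$} contribute $-W_0$ in total. Only $\w=\mathbf 0$ can contribute, and if it is not available because $\v_1=\mathbf 0$, then $q_1=0$ and so $W_0=0$.

\smallskip
\noindent$\bullet$ \emph{The vertices above $\v_k$} contribute $-W_{2k-1}$ in total. Only $\w=\mathbf 1$ can contribute, as $N_k=d$. If $\v_k=\mathbf 1$, then $x_k=-1$ and so $W_{2k-1}=0$.

\smallskip
\noindent$\bullet$ \emph{The vertices strictly between $\v_j$ and $\v_{j+1}$.} Each one with $|\w|=N_j$ contributes $-U$, where $U=p_1\cdots p_{2j-1}\,q_{2j+1}\cdots q_{2k-1}$. Fix any $i\in I(\v_j,\v_{j+1})$. If $U\ne0$, then $x_j\ge0$ and $y_j\ge1$, and these vertices are obtained from $\v_j$ by raising any $x_j+1$ of the $x_j+y_j+1$ coordinates in $I(\v_j,\v_{j+1})$. There are $\binom{x_j+y_j}{x_j}=p_{2j}$ of them with $w_i=1$, and $\binom{x_j+y_j}{x_j+1}=q_{2j}$ with $w_i=0$. So those with $w_i=1$ contribute $-Up_{2j}=-W_{2j}$ in total, and those with $w_i=0$ contribute $-Uq_{2j}=-W_{2j-1}$. This conclusion is trivially true also when $U=0$.

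\smallskip
Adding all the contributions from bottom to top, we find that $(-1)^{d+1-k}\delta(mT)$ equals
\[
-W_0+(W_0+W_1)-(W_1+W_2)+\dots+(W_{2k-2}+W_{2k-1})-W_{2k-1}=0.
\]
If $i\in I(\v_j,\v_{j+1})$, adding only the contributions with $w_i=1$ shows that $(-1)^{d+1-k}\delta(mX_i)$ equals
\[
-W_{2j}+(W_{2j}+W_{2j+1})-\dots+(W_{2k-2}+W_{2k-1})-W_{2k-1}=0.\qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:deg}. For a general product $\G$, only the $d$-cubes contribute to~\eqref{eq:dec} in degree $d+1$. Hence $\Ch^{d+1}(\G)\simeq\Z^{\E}$, and the degree map of $\G$, which is the sum of the coordinates, is computed by applying~\eqref{eq:deg} in each $\square_\e$.

\section{The Fourier basis: Proof of Theorem~\ref{thm:van}}\label{sec:van}

\subsection{Pulling back from a smaller cube}
Let $S\subseteq[d]$, and let $\pi\colon\square^d\to\square^S=\{0,1\}^S$ be the projection. Vertices with incomparable images are incomparable, so $\pi^*C_\u=\sum_{\pi(\v)=\u}C_\v$ defines a ring homomorphism $\pi^*\colon A(\square^S)\to A(\square^d)$. It sends $T$ to $T$, and $X_i$ to $X_i$ for $i\in S$. If $\w\in\square^d$ vanishes outside $S$, then $F_\w=\pi^*F_{\pi(\w)}$.

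\begin{prop}\label{prop:pull}
If $f\in A(\square^S)$ is homogeneous of degree $|S|+1$, then $C_\v\,\pi^*f=0$ in $\Ch(\square^d)$ for every $\v\in\square^d$.
\end{prop}

\begin{proof}
Let $\u=\pi(\v)$. By Lemma~\ref{lem:basis} we can write
\[
C_\u f=\sum_{\tau\ni\u,\ \ba}c_{\tau,\ba}\,C_\tau\Theta_\tau^\ba\qquad\text{in }A(\square^S),
\]
with integers $c_{\tau,\ba}$. Only exponents $\ba\ne0$ occur, since $C_\u f$ has degree $|S|+2$, while a chain in $\square^S$ has at most $|S|+1$ vertices.

The element $g=f-\sum c_{\tau,\ba}\,C_{\tau\setminus\{\u\}}\Theta_\tau^\ba$ satisfies $C_\u g=0$ in the face ring. So each of its monomials involves a vertex incomparable with $\u$, and therefore $C_\v\,\pi^*g=0$. In other words,
\[
C_\v\,\pi^*f=\sum c_{\tau,\ba}\;C_\v\,\pi^*\bigl(C_{\tau\setminus\{\u\}}\bigr)\,\pi^*\bigl(\Theta_\tau^\ba\bigr)\qquad\text{in }A(\square^d).
\]
Now $C_\v\,\pi^*(C_{\tau\setminus\{\u\}})$ is a sum of monomials $C_\sigma$, where $\sigma$ is a simplex with $\pi(\sigma)=\tau$. For such a simplex $I(\tau)\subseteq I(\sigma)$, so $\pi^*(\Theta_\tau^\ba)$ is a non-empty product of forms in $\Lambda_\sigma$. By Lemma~\ref{lem:rel}, every term lies in $J$.
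\end{proof}

\subsection{The vanishing theorem}
\begin{proof}[Proof of Theorem~\ref{thm:van}]
As in~\cite{Am}, form the bipartite graph whose vertices are the indices $0,\dots,d$ and the parts of $\mathcal P$, joining $l$ to each part on which $\w_l$ is not identically zero. It has $d+1+|\mathcal P|$ vertices and fewer than $d+|\mathcal P|$ edges, so it is disconnected.

For a connected component, let $D$ be its set of indices and $S\subseteq[d]$ the union of its parts, which may be empty. The numbers $|D|$ add up to $d+1$ and the numbers $|S|$ add up to $d$, so some component has $|D|\ge|S|+1$. This component has $|S|<d$, for otherwise it would contain every part and every index.

The vectors $\w_l$ with $l\in D$ vanish outside $S$. The product of $|S|+1$ of the corresponding $F_{\w_l}$ is therefore $\pi^*f$ for some $f$ of degree $|S|+1$. Since $|S|+1\le d$, at least one factor of $F_{\w_0}\cdots F_{\w_d}$ is left over. It is a linear combination of the $C_\v$, so the whole product vanishes by Proposition~\ref{prop:pull}.
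\end{proof}

\end{document}
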